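\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\l}{\lambda}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title[A short proof of the Nemoto--Sato rank bound]{A short proof of the Nemoto--Sato rank bound for higher Chow cycles on cyclic coverings of $\P^1\times\P^1$}
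\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemoto and Sato showed that explicit higher Chow cycles on a family of degree $N$ cyclic coverings of $\P^1\times\P^1$ have rank at least $36\cdot\varphi(N)$ modulo decomposable cycles on a very general fiber. We give a short proof which uses no differential equations. One normal function is non-zero because its derivative is unbounded near a point where the periods are holomorphic. Its $36$ translates are linearly independent because they are eigenvectors for distinct characters of a covering group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface. Bloch's higher Chow group $\ch^2(X,1)$ \cite{Bloch} receives a product map from $\mathrm{Pic}(X)\otimes\C^\times$, whose cokernel $\ch^2(X,1)_{\ind}$ is called the \textit{indecomposable part}. Configurations of rational curves on $X$ readily give elements of this group. The difficulty is to show that they are non-zero, or linearly independent (see, e.g., \cite{MS}, \cite{CDKL}, \cite{Sato}).

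Nemoto and Sato \cite{NS} did this for the following surfaces. For $\l\ne0,1$, let $C_\l$ be the smooth projective model of
\[
u^N=f_\l(x),\qquad f_\l(x)=x(1-x)(1-\l x),
\]
on which $\mu_N$ acts by multiplying $u$. Let $S_t$ be the minimal resolution of the diagonal quotient $(C_{\l_1}\times C_{\l_2})/\mu_N$. Here $t$ is a point above $(\l_1,\l_2)$ in a finite cover $T$ of an open subset of the parameter plane. Each line joining two points of the grid $f_{\l_1}(x)=f_{\l_2}(y)=0$, and not parallel to an axis, lifts to a rational curve on $S_t$. These curves and the exceptional curves support cycles which generate a subgroup $\widetilde{\Xi}_t\subset\ch^2(S_t,1)_{\ind}$ (Definition \ref{cycledef}). Our purpose is to give a short proof of the main theorem of \cite{NS}.

\begin{thm}[{\cite[Theorems 1.1 and 7.5]{NS}}]\label{mainintro}
Let $N\ge3$, and let $A$ be an integer prime to $N$ with $(N+1)/3\le A\le(2N-1)/3$. For very general $t\in T$,
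\[
\rk\ch^2(S_t,1)_{\ind}\ \ge\ \rk\widetilde{\Xi}_t\ \ge\ 36\cdot\varphi(N).
\]
The same lower bound holds for the image of $\widetilde{\Xi}_t$ under the transcendental regulator map, and hence for the space spanned by the normal functions of the cycles.
\end{thm}

The proof in \cite{NS}, modeled on the case $N=2$ in \cite{Sato}, first derives inhomogeneous Picard--Fuchs equations for a normal function. It then lifts a finite group action to the family by means of 1-cocycles, determines how the Picard--Fuchs operators transform, and compares the poles of the resulting functions. The sequel \cite{NS2} applies Picard--Fuchs operators to curves with more branch points, and gives $2\cdot\varphi(N)$ in the present case. We replace these steps by two observations.

\begin{enumerate}
\item \textit{One cycle is non-trivial.} On the segment $\l_2=-1<\l_1<0$, its regulator is a constant times the integral of a positive function. The derivative of this integral is unbounded as $\l_1\to-1$. The surface stays smooth there, so the integral is not a period.
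\item \textit{Independence is then automatic.} The $36$ ways of ordering the roots of $f_{\l_1}$ and $f_{\l_2}$ give $36$ copies of this cycle. Their normal functions are eigenvectors of the covering group $\mu_N^4$ of $T$, and the $36$ characters are distinct when $N\ge3$. So they are linearly independent over the $N$th cyclotomic field.
\end{enumerate}

No result of \cite{NS}, \cite{NS2} or \cite{Sato} is assumed. About the regulator we need only Levine's formula and holomorphic dependence on parameters, both of which are also inputs to the original proof.

Several ideas come from earlier work. The surfaces, the cycles, the 2-form, Lemma \ref{basiclem} and the use of a lifted real triangle as a bounding chain are taken from \cite{Sato} and \cite{NS}. We choose a different triangle, which computes a single cycle instead of a difference of two. Step (ii) has precursors in \cite[Proposition 7.1 and Lemma 7.4]{NS}, where roots of unity separate terms of the Picard--Fuchs equations after these have been computed. Step (i) is an elementary instance of a known principle: a cycle can be detected at a smooth fiber where its support acquires new components. See \cite{Mil}, \cite{Spi}, \cite{Sre} for its algebraic form, and \cite{Asa} for a Hodge-theoretic one.

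\subsection{Outline of the paper}
Section \ref{Prelim} collects the facts on the regulator. Sections \ref{Surfaces} and \ref{Cycles} set up the surfaces and the cycles. Step (i) is carried out in Section \ref{Regulator} and step (ii) in Section \ref{Main}, where we also note that the argument improves the bound for many composite $N$.

\subsection{Notations}
We fix $N$ and $A$ as in Theorem \ref{mainintro} and put $\alpha=A/N$, so that $1/3<\alpha<2/3$. We write $\zeta$ for a fixed generator of the group $\mu_N$ of $N$th roots of unity, and $\varphi$ for Euler's function. A property holds at a \textit{very general} point if it holds outside countably many locally closed analytic subsets of positive codimension.

\section{Preliminaries}\label{Prelim}

\subsection{Higher Chow cycles and the regulator map}
Let $X$ be a smooth projective surface over $\C$. Elements of $\ch^2(X,1)$ are given by sums $\xi=\sum_j(D_j,\psi_j)$, where $D_j\subset X$ is an irreducible curve, $\psi_j\in\C(D_j)^\times$, and $\sum_j\dv\psi_j=0$ on $X$. Pairing the Beilinson regulator with holomorphic 2-forms gives the \textit{transcendental regulator map}
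\[
r\colon\ch^2(X,1)\to H^{2,0}(X)^\vee/H_2(X,\Q).
\]
Thus, for $\omega\in H^{2,0}(X)$, we have
\[
\langle r(\xi),\omega\rangle\in\C/\cP(\omega),\qquad
\cP(\omega)=\Bigl\{\int_\Gamma\omega\ \Big|\ \Gamma\in H_2(X,\Q)\Bigr\}.
\]
Levine's formula \cite[pp.~458--459]{Levine} computes this value. Let $\gamma_j$ be the pull-back by $\psi_j$ of the positive real axis, oriented from $\infty$ to $0$, with $\gamma_j=0$ if $\psi_j$ is constant. Then
\begin{equation}\label{levine}
\langle r(\xi),\omega\rangle\equiv\int_\Gamma\omega
\qquad\text{for any 2-chain $\Gamma$ with }\partial\Gamma=\sum_j\gamma_j.
\end{equation}
Decomposable cycles have constant $\psi_j$, so $r$ factors through $\ch^2(X,1)_{\ind}$.

If every $D_j$ is isomorphic to $\P^1$, then \eqref{levine} holds for \textit{any} 1-chains $\gamma_j$ on $D_j$ with $\partial\gamma_j=\dv\psi_j$. Indeed, two choices of $\gamma_j$ differ by the boundary of a 2-chain in $D_j$, and $\omega$ restricts to zero on $D_j$.

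\subsection{A relative setting}
Let $\mathcal{X}\to B$ be a smooth projective family of surfaces over a smooth connected variety, with a relative holomorphic 2-form $\omega$. Over a small ball in $B$ the family is topologically trivial, and each rational homology class $\Gamma$ gives a holomorphic \textit{period function} $t\mapsto\int_\Gamma\omega_t$. There are countably many of these, and their values at $t$ form $\cP(\omega_t)$.

Let $\cN(B)$ be the group of maps $t\mapsto\nu(t)\in\C/\cP(\omega_t)$ on $B$ which locally lift to holomorphic functions. Suppose that cycles $\xi_t\in\ch^2(\mathcal{X}_t,1)$ form an algebraic family, in which the curves, zeros and poles are smooth over $B$. Then the regulator of $\xi_t$ varies holomorphically (see \cite[Proposition 4.1]{CL}, \cite{CDKL}), so the \textit{normal function} $t\mapsto\langle r(\xi_t),\omega_t\rangle$ belongs to $\cN(B)$.

\begin{lem}\label{basiclem}
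If $\nu\in\cN(B)$ is not identically zero, then $\nu(t)\ne0$ for very general $t$.
\end{lem}

\begin{proof}
Cover $B$ by countably many small balls on which $\nu$ has a holomorphic lift $\phi$. In such a ball, the zero set of $\nu$ is the union of the sets $\{\phi=p\}$ over all period functions $p$. It is therefore either the whole ball or a countable union of proper analytic subsets. In the second case it has empty interior, so overlapping balls fall under the same case. Since $B$ is connected and $\nu\ne0$, the second case always holds.
\end{proof}

\section{The family of surfaces}\label{Surfaces}

Put $R_0=\C\setminus\{0,1\}$. For $t=(\l_1,\l_2)\in R_0^2$, write the two curves as $u_1^N=f_{\l_1}(x)$ and $u_2^N=f_{\l_2}(y)$. Let $S_t$ be the minimal resolution of $(C_{\l_1}\times C_{\l_2})/\mu_N$, where $\zeta$ acts by $(u_1,u_2)\mapsto(\zeta u_1,\zeta u_2)$. (The coordinates on the curves in \cite{NS} are $y_1=u_1^A$ and $y_2=u_2^{N-A}$.)

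A point of $C_\l$ with non-trivial stabilizer lies over a root $a$ of $f_\l$ or over $\infty$. There a suitable root of $x-a$ or of $1/x$ is a local coordinate, holomorphic in $\l$, on which the stabilizer acts linearly. Hence the singularities of the quotient are isolated and locally constant in $t$. It follows that \textit{the $S_t$ form a smooth projective family over all of $R_0^2$}, including the diagonal $\l_1=\l_2$.

The invariant function $v=u_2/u_1$ is indeterminate only where $u_1=u_2=0$ or $u_1=u_2=\infty$. At these points the stabilizer acts by scalars, so one blow-up resolves both $v$ and the quotient singularity. Thus $v\colon S_t\to\P^1$ is a morphism, and the part of $S_t$ over the affine $(x,y)$-plane is the smooth surface
\begin{equation}\label{chart}
\{(x,y,v)\in\C^2\times\P^1\mid v^Nf_{\l_1}(x)=f_{\l_2}(y)\},
\end{equation}
where the equation reads $f_{\l_1}(x)=0$ at $v=\infty$. For roots $a$ of $f_{\l_1}$ and $b$ of $f_{\l_2}$, the exceptional curve over $(a,b)$ is $Q_{(a,b)}=\{(a,b)\}\times\P^1$.

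For $k=A$ and $k=N-A$, the form $dx/u^k$ is holomorphic on $C_\l$. Indeed, its order is $N-1-k\ge0$ at the zeros of $u$, and $e(3k-N)/N-1>-1$ at a point of ramification index $e$ over $\infty$. The invariant form
\begin{equation}\label{omega}
\omega_t=\frac{dx}{u_1^A}\wedge\frac{dy}{u_2^{N-A}}=\frac{v^A\,dx\wedge dy}{f_{\l_2}(y)}
\end{equation}
is therefore square integrable on $S_t$, so it has no pole along the exceptional curves. We obtain a relative holomorphic 2-form over $R_0^2$.

The map $u_2\mapsto\zeta u_2$ induces an automorphism $\sigma\colon(x,y,v)\mapsto(x,y,\zeta v)$ of $S_t$ with $\sigma^*\omega_t=\zeta^A\omega_t$. Consequently $\cP(\omega_t)$ and $\C/\cP(\omega_t)$ are vector spaces over $\Q(\zeta^A)=\Q(\zeta)$.

\section{Construction of higher Chow cycles}\label{Cycles}

Let $(a,a')$ be an ordered pair of distinct roots of $f_\l$. Then
\begin{equation}\label{subst}
f_\l\bigl(a+(a'-a)x\bigr)=m\cdot f_{\l'}(x),\qquad m=\pm\l^{-i}(1-\l)^j,
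\end{equation}
with the following values.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
(a,a')&(0,1)&(1,0)&(0,\frac1\l)&(\frac1\l,0)&(1,\frac1\l)&(\frac1\l,1)\\ \hline
\l'&\l&\frac{\l}{\l-1}&\frac1\l&\frac1{1-\l}&\frac{\l-1}{\l}&1-\l\\
m&1&1-\l&\frac1\l&-\frac{1-\l}{\l^2}&-\frac{(1-\l)^2}{\l}&-\frac{(1-\l)^2}{\l^2}\\
(i,j)&(0,0)&(0,1)&(1,0)&(2,1)&(1,2)&(2,2)
\end{array}
\end{equation}
The six maps $\l\mapsto\l'$ form a group. Let $T_0\subset R_0^2$ be the open set where $\l_1$ and $\l_2$ lie in different orbits. Let $T\to T_0$ be the \'etale cover with group $\mu_N^4$ obtained by adjoining
\[
\sqrt[N]{\l_1},\quad\sqrt[N]{1-\l_1},\quad\sqrt[N]{\l_2},\quad\sqrt[N]{1-\l_2}.
\]
The variety $T$ is connected, being Zariski open in a product of two Fermat curves. Objects defined over $T_0$ keep their names when pulled back to $T$.

For $t\in T_0$, let $Z\subset S_t$ be the strict transform of the line $x=y$. In \eqref{chart} it is given by
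\[
x=y=\frac{v^N-1}{\l_1v^N-\l_2},
\]
so $v\colon Z\to\P^1$ is an isomorphism, and $Z$ meets $Q_{(0,0)}$ at the points with $v^N=1$. Hence
\begin{equation}\label{xi}
\xi_t=\Bigl(Z,\frac{v-\zeta}{v-1}\Bigr)+\Bigl(Q_{(0,0)},\frac{v-1}{v-\zeta}\Bigr)\in\ch^2(S_t,1)
\end{equation}
is an algebraic family of cycles over $T_0$.

The other cycles are obtained by changing coordinates. A \textit{marking} $M=(a,a';b,b')$ consists of an ordered pair of distinct roots of $f_{\l_1}$ and an ordered pair of distinct roots of $f_{\l_2}$. There are $36$ markings. Let $(\l_1',m_1)$ and $(\l_2',m_2)$ be the corresponding entries of \eqref{table}, and put $t_M=(\l_1',\l_2')$. The map $t\mapsto t_M$ is an automorphism of $T_0$. By \eqref{subst}, rescaling $u_k$ by an $N$th root of $m_k$ gives a $\mu_N$-equivariant isomorphism $C_{\l_k}\simeq C_{\l_k'}$. So for each $c$ with $c^N=m_2/m_1$ we have an isomorphism
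\begin{equation}\label{iota}
\iota_{M,c}\colon S_t\to S_{t_M};\qquad(x,y,v)\mapsto\Bigl(\frac{x-a}{a'-a},\ \frac{y-b}{b'-b},\ \frac vc\Bigr).
\end{equation}

\begin{dfn}\label{cycledef}
Put $\xi_{M,c}=\iota_{M,c}^*(\xi_{t_M})$. Let $\widetilde{\Xi}_t$ be the subgroup of $\ch^2(S_t,1)_{\ind}$ generated by these $36N$ cycles.
\end{dfn}

The functions in $\xi_{M,c}$ are $(v-\zeta c)/(v-c)$ and its inverse, on curves which do not depend on $c$. In particular $\sum_c\xi_{M,c}=0$.

\begin{rmk}
This is the group studied in \cite{NS}. The cycles called $\xi_0^{(i)}$ and $\xi_1^{(i)}$ there are the $\xi_{M,c}$ with $M=(0,1;0,1)$ and $M=(1,0;1,0)$. The other generators are their translates under a group of automorphisms of the family over $T$, which acts between fibers by the maps \eqref{iota}. The introduction of \cite{NS} uses only the translates of $\xi_1^{(0)}-\xi_0^{(0)}$. This gives the same rank, because these translates include all the $\xi_1^{(i)}-\xi_0^{(0)}$, whose sum is $-N\xi_0^{(0)}$.
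\end{rmk}

\section{Computation of the regulator}\label{Regulator}

Define $\nu\in\cN(T_0)$ by $\nu(t)=\langle r(\xi_t),\omega_t\rangle$. We evaluate it at $t=(\l,-1)$ for $-1<\l<0$. These points lie in $T_0$, since the orbit of $-1$ is $\{-1,1/2,2\}$.

\begin{prop}\label{integral}
Let $\triangle=\{(x,y)\in\R^2\mid-1<y<x<0\}$. For $-1<\l<0$, the class $\nu(\l,-1)$ is represented by $(\zeta^A-1)I(\l)$, where
\[
I(\l)=\iint_\triangle|f_\l(x)|^{-\alpha}\,|f_{-1}(y)|^{\alpha-1}\,dx\,dy.
\]
\end{prop}

\begin{proof}
Both $f_\l(x)$ and $f_{-1}(y)$ are negative on $\triangle$. Lift $\triangle$ to the surface \eqref{chart} by taking for $v$ the positive $N$th root of $f_{-1}(y)/f_\l(x)$. The closure $K$ of this lift is compact and semialgebraic. We regard it as a 2-chain, oriented by $dx\wedge dy$. By \eqref{omega} we have $\int_K\omega_t=-I(\l)$.

The function $v$ extends continuously, with values in $[0,\infty]$, to the closed triangle minus the vertices $(0,0)$ and $(0,-1)$. Near these vertices $v^N$ is asymptotic to $y/x$ and to $2(1+y)/|x|$, respectively. So $\partial K$ consists of five consecutive arcs:
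\begin{enumerate}
\item an arc over the side $y=-1$, on which $v=0$;
\item an arc on $Q_{(0,-1)}$ from $v=0$ to $v=\infty$;
\item an arc over the side $x=0$, on which $v=\infty$;
\item an arc on $Q_{(0,0)}$ from $v=\infty$ to $v=1$;
\item an arc on $Z$ from $v=1$ to $v=0$.
\end{enumerate}
The automorphism $\sigma$ fixes (i) and (iii) pointwise. Hence the boundary of $K-\sigma K$ is the sum of a path on $Z$ from $v=1$ to $v=\zeta$, a path on $Q_{(0,0)}$ from $v=\zeta$ to $v=1$, and a loop on $Q_{(0,-1)}$. The boundaries of these three chains are the divisors of the three functions in $\xi_t=\xi_t+(Q_{(0,-1)},1)$. All three curves are isomorphic to $\P^1$, so \eqref{levine} applies and gives
\[
\nu(\l,-1)\equiv\int_{K-\sigma K}\omega_t=(1-\zeta^A)\int_K\omega_t=(\zeta^A-1)I(\l).\qedhere
\]
\end{proof}

\begin{prop}\label{nonzero}
The normal function $\nu$ is not identically zero.
\end{prop}

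\begin{proof}
Write
\[
I(\l)=\int_{-1}^0\frac{h(x)\,dx}{(1-\l x)^\alpha},\qquad
h(x)=|x(1-x)|^{-\alpha}\int_{-1}^x|y(1-y)(1+y)|^{\alpha-1}\,dy.
\]
Since $0<\alpha<1$, the function $h$ is integrable, and $I$ is holomorphic for $|\l|<1$. Since $|z(1-z)|\le2$ on $[-1,0]$, we have $h(x)\ge(1+x)^\alpha/(2\alpha)$. Therefore, for $-1<\l<0$,
\[
-I'(\l)=\alpha\int_{-1}^0\frac{|x|\,h(x)\,dx}{(1-\l x)^{\alpha+1}}
\ \ge\ \frac12\int_{-1}^0\frac{|x|\,(1+x)^\alpha\,dx}{(1-\l x)^{\alpha+1}}.
\]
As $\l$ decreases to $-1$, the last integral tends to $\int_{-1}^0|x|(1+x)^{-1}dx=\infty$ by monotone convergence. So $I'(\l)\to-\infty$.

On the other hand, the family of surfaces is smooth at $(-1,-1)$. Its period functions, restricted to $\l_2=-1$, are thus holomorphic on some disc $|\l+1|<\varepsilon<1$. Suppose that $\nu=0$. By Proposition \ref{integral}, at each point of the interval $(-1,-1+\varepsilon)$ the function $(\zeta^A-1)I$ agrees with one of these countably many functions. One of them agrees with it at uncountably many points, hence on the whole interval by analyticity. Then $I'$ stays bounded as $\l\to-1$, a contradiction.
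\end{proof}

\section{Proof of the main theorem}\label{Main}

For a marking $M$, put $\kappa_M=(a'-a)(b'-b)/m_2$. This is a nowhere vanishing regular function on $T_0$. From \eqref{omega}, \eqref{subst} and \eqref{iota} we get $\omega_t=c^A\kappa_M(t)\cdot\iota_{M,c}^*\omega_{t_M}$. So multiplication by $c^A\kappa_M(t)$ is an isomorphism $\C/\cP(\omega_{t_M})\to\C/\cP(\omega_t)$, and
\begin{equation}\label{transform}
\langle r(\xi_{M,c}),\omega_t\rangle=c^A\kappa_M(t)\,\nu(t_M).
\end{equation}

Let $(i_1,j_1)$ and $(i_2,j_2)$ be the exponents of $m_1$ and $m_2$ in \eqref{table}. On $T$, the function $m_2/m_1$ has an $N$th root
\[
c_M=\text{const}\cdot\bigl(\sqrt[N]{\l_1}\bigr)^{i_1}\bigl(\sqrt[N]{1-\l_1}\bigr)^{-j_1}\bigl(\sqrt[N]{\l_2}\bigr)^{-i_2}\bigl(\sqrt[N]{1-\l_2}\bigr)^{j_2}.
\]
Define an element of the $\Q(\zeta)$-vector space $\cN(T)$ by
\[
\nu_M(t)=c_M(t)^A\,\kappa_M(t)\,\nu(t_M).
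\]

\begin{prop}\label{independent}
The $36$ elements $\nu_M$ are linearly independent over $\Q(\zeta)$.
\end{prop}

\begin{proof}
Each $\nu_M$ is non-zero by Proposition \ref{nonzero}, since $t\mapsto t_M$ maps $T$ onto $T_0$. The pair $(S_t,\omega_t)$ depends only on the image of $t$ in $T_0$, so the covering group $\mu_N^4$ acts $\Q(\zeta)$-linearly on $\cN(T)$ by composition. Both $\kappa_M(t)$ and $t_M$ are unchanged by this group. Hence $\nu_M$ is an eigenvector with the same character as $c_M^A$, namely
\[
(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)\mapsto\bigl(\epsilon_1^{i_1}\epsilon_2^{-j_1}\epsilon_3^{-i_2}\epsilon_4^{j_2}\bigr)^A.
\]
The six pairs $(i,j)$ in \eqref{table} are distinct elements of $\{0,1,2\}^2$, and $\zeta^A$ has order $N\ge3$. So the $36$ characters are distinct, and eigenvectors with distinct characters are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainintro}]
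There are countably many non-trivial $\Q(\zeta)$-linear combinations of the $\nu_M$. By Proposition \ref{independent} and Lemma \ref{basiclem}, none of them vanishes at a very general $t\in T$. For such $t$, the $36$ values $\nu_M(t)$ are linearly independent over $\Q(\zeta)$. By \eqref{transform}, the homomorphism
\[
\langle r(\,\cdot\,),\omega_t\rangle\colon\widetilde{\Xi}_t\to\C/\cP(\omega_t)
\]
sends $\xi_{M,\zeta^kc_M(t)}$ to $\zeta^{Ak}\nu_M(t)$. The numbers $\zeta^{Ak}$ with $0\le k<\varphi(N)$ form a $\Q$-basis of $\Q(\zeta)$. So the corresponding $36\cdot\varphi(N)$ cycles have $\Q$-linearly independent images, which proves all the assertions.
\end{proof}

\begin{rmk}
The surfaces and the cycles do not depend on $A$, so several values of $A$ can be used together. The independence of the $\nu_M(t)$ holds over $\Q(\zeta^A)$, with the same proof, whenever $N<3A<2N$ and $\zeta^A$ has order $d\ge3$. Every divisor $d$ of $N$ outside $E=\{1,2,3,4,6,10\}$ occurs in this way: take $Ad/N$ to be $(d-1)/2$, $d/2-1$ or $d/2-2$ according as $d$ is odd, $d\equiv0$ or $d\equiv2\pmod 4$. Thus, if $\sum_{M,k}n_{M,k}\,\xi_{M,\zeta^kc_M(t)}$ is decomposable at a very general $t$, each polynomial $\sum_kn_{M,k}z^k$ is divisible by the $d$th cyclotomic polynomial for all these $d$. Together with the relations $\sum_c\xi_{M,c}=0$, this gives
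\[
36\sum_{d\mid N,\ d\notin E}\varphi(d)\ \le\ \rk\widetilde{\Xi}_t\ \le\ 36(N-1).
\]
In particular, the rank is exactly $36(N-1)$ when $N$ is prime to $6$.
\end{rmk}

\end{document}
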